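\documentclass[a4paper]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{mathpazo}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\vec{H}}
\newcommand{\mmu}{\boldsymbol{\mu}}
\newcommand{\nnu}{\boldsymbol{\nu}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\vbar}{\,\vert\,}
\newcommand{\ct}{\operatorname{ct}}

\begin{document}

{\large\bfseries Closed recursions for monotone orbifold Hurwitz numbers}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\emph{Abstract.} Monotone orbifold Hurwitz numbers enumerate factorisations in which a permutation with all cycles of length $a$ is followed by a monotone sequence of transpositions. Do and Karev computed them by a cut-and-join recursion that passes through $a$ auxiliary enumerations. We remove these by proving a quadratic recursion for the Hurwitz numbers themselves. Its coefficients do not depend on $a$, and it holds for all double monotone Hurwitz numbers. We also show that a closed recursion of cut-and-join type must delete at least $a$ transpositions at a time, that this bound is attained, and that for $a\geq 2$ its coefficients cannot all be non-negative.

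\medskip\hrule

\tableofcontents

\section{Introduction}\label{sec:intro}

A Hurwitz number records the ways to factor a permutation into pieces of prescribed cycle types, and thereby enumerates branched covers of the Riemann sphere. The basic tool for computing such numbers is cut-and-join analysis~\cite{GJ97}. One deletes the last transposition of a factorisation and observes that it either cut a cycle of the product in two or joined two cycles into one.

Transpositions $\sigma_i=(r_i~s_i)$ with $r_i<s_i$ form a \emph{monotone} sequence if $s_1\leq\cdots\leq s_m$. Goulden, Guay-Paquet and Novak met such sequences in the expansion of the HCIZ integral~\cite{GGN14} and found a cut-and-join recursion for them~\cite{GGN13}. Their recursion is \emph{closed}, meaning that it involves only the numbers being computed. It is also quadratic, deletes one transposition at a time, and has non-negative coefficients. Do and Karev~\cite{DK} studied the orbifold version, in which the transpositions are preceded by a permutation whose cycles all have length $a$. We allow this permutation to have any cycle type.

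\begin{definition}\label{def:H}
Let $q_1,q_2,\ldots$ be variables and let $\mmu=(\mu_1,\ldots,\mu_n)$ be a tuple of positive integers, of \emph{degree} $d=|\mmu|=\mu_1+\cdots+\mu_n$. Define $\HH_m(\mmu)$ to be $\frac{1}{d!}$ times the weighted number of tuples $(\sigma_0,\sigma_1,\ldots,\sigma_m)$ in $S_d$ with the following properties and data:
\begin{itemize}
\item $\sigma_1,\ldots,\sigma_m$ are transpositions forming a monotone sequence;
\item the product $\sigma_0\sigma_1\cdots\sigma_m$ comes with an ordering of its cycles, in which their lengths are $\mu_1,\ldots,\mu_n$; and
\item the group $\langle\sigma_0,\ldots,\sigma_m\rangle$ is transitive.
\end{itemize}
Each cycle of $\sigma_0$ of length $j$ contributes a factor $q_j$ to the weight. The \emph{$a$-orbifold specialisation} is $q_j=\delta_{j,a}$. It gives the monotone orbifold Hurwitz number $\HH^{[a]}_{g,n}(\mmu)$, where $m=2g-2+n+\frac da$.
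\end{definition}

The recursion of Do and Karev is not closed for $a\geq 2$. It keeps track of the position of $s_m$ in its cycle of $\sigma_0$, so it computes $a$ refined enumerations whose sum gives the Hurwitz number. Closed recursions on the numbers have since been found, but to our knowledge they all have degree at least $a+1$. We review them in Section~\ref{sec:review}. Our first result is a closed recursion of degree two.

To state it, let $\mmu=(\mu_1,\ldots,\mu_n)$ be possibly empty and put $S=\{1,\ldots,n\}$. Write $\mmu_I$ for the subtuple indexed by $I\subseteq S$, and $\mmu+\ee_i$ for the result of increasing $\mu_i$ by one. For $k\geq0$ and $d=k+|\mmu|\geq 1$, consider the following linear combinations of Hurwitz numbers, in which the $\alpha_i$ are positive integers.
\begin{align*}
A_m(k\vbar\mmu)&=\sum_{r\geq0}\frac1{r!}\sum_{\alpha_1+\cdots+\alpha_r=k}\HH_m(\alpha_1,\ldots,\alpha_r,\mmu)\\
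B_m(k\vbar\mmu)&=\sum_{i=0}^m\binom{m+d}{i+1}A_{m-i}(k\vbar\mmu)\\
C_m(k\vbar\mmu)&=k\,\big(A_m+B_{m-1}\big)(k\vbar\mmu)+\sum_{i\in S}(\mu_i+1)\,\big((1-\delta_{k,1})A_m+B_{m-1}\big)(k-1\vbar\mmu+\ee_i)
\end{align*}
Here $B_{-1}=0$, and $C_m$ is defined only for $k\geq1$.

\begin{theorem}[Closed quadratic recursion]\label{thm:quadratic}
For all $m\geq0$, $k\geq1$ and $\mmu$, we have
\begin{equation}\label{eq:quadratic}
B_m(k\vbar\mmu)=C_m(k\vbar\mmu)+\sum_{\substack{\alpha+\beta=k\\ \alpha,\beta\geq1}}\ \sum_{\substack{m_1+m_2=m-1\\ I\sqcup J=S}}\frac{\beta}{k}\,C_{m_1}(\alpha\vbar\mmu_I)\,B_{m_2}(\beta\vbar\mmu_J).
\end{equation}
This recursion determines every $\HH_m(\mmu)$ from the values $\HH_0(d)=q_d/d$. In particular, it determines the monotone orbifold Hurwitz numbers from the one non-zero base case $\HH^{[a]}_{0,1}(a)=\frac1a$.
\end{theorem}

The parameter $a$ enters only through the base case. When $\mmu$ is empty, equation~\eqref{eq:quadratic} is equivalent to the product formula for the wave function from which Do and Karev derived their quantum curve. So the theorem also extends that formula to an arbitrary number of further cycles.

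Equation~\eqref{eq:quadratic} reaches back arbitrarily far in $m$, and some terms change sign when it is solved for $\HH_m(k,\mmu)$. One would most like a closed recursion with all the features of the case $a=1$. We prove that none exists, and determine exactly how many transpositions must be deleted. Write $\#\bbeta$ for the number of parts of $\bbeta$.

\begin{definition}\label{def:depth}
Fix $a$ and $k$, and take the $a$-orbifold specialisation. A \emph{closed cut-and-join recursion of depth $\rho$ at length $k$} is an identity
\begin{equation}\label{eq:shape}
\HH_m(k,\mmu)=\sum_{j=1}^{\rho}\sum_{I\subseteq S}\sum_{\bbeta}c_j(\mmu_I;\bbeta)\,\HH_{m-j}(\bbeta,\mmu_{S\setminus I})+R_m(\mmu).
\end{equation}
It is required to hold in all sufficiently large genus, for each $\mmu$ such that $a$ divides $d=k+|\mmu|$, and to have the following form.
\begin{itemize}
\item The inner sum is over partitions $\bbeta$ of $k+|\mmu_I|$ with $|I|+\#\bbeta-1\leq j$. Thus $\bbeta$ arises from $(k,\mmu_I)$ by at most $j$ cuts and joins.
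\item The coefficients $c_j(\mmu_I;\bbeta)$ are complex numbers. They may depend in any way on $a$, $k$, $j$ and the multisets $\mmu_I$ and $\bbeta$, but not on the genus or on the untouched cycles.
\item The remainder $R_m(\mmu)$ is a linear combination of products of at most $\rho+1$ Hurwitz numbers of degree less than $d$, with at most $m$ transpositions in total. Its coefficients are arbitrary, except that for fixed $\mmu$ they grow at most polynomially in $m$.
\end{itemize}
\end{definition}

\begin{theorem}[Optimal depth]\label{thm:depth}
The least depth of a closed cut-and-join recursion at length $k$ is $\min(a,k)$. If $\min(a,k)\geq2$, then no such recursion, of any depth, has all of its coefficients $c_j$ non-negative.
\end{theorem}

The new content of Theorem~\ref{thm:depth} is the lower bound and the assertion on signs. The recursion attaining the bound belongs to a known type, and we derive it from the Do--Karev recursion.

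The remaining sections are arranged in the following way.
\begin{itemize}
\item Section~\ref{sec:review} sets up the generating function and surveys the known recursions.
\item Section~\ref{sec:quadratic} proves Theorem~\ref{thm:quadratic} by means of a determinantal identity, and specialises it to genus zero.
\item Section~\ref{sec:depth} proves Theorem~\ref{thm:depth}. The lower bound comes from the first $a$ terms of the large genus expansion.
\item Section~\ref{sec:question} states a question that we have not been able to settle.
\end{itemize}

\section{Monotone Hurwitz numbers: single, orbifold, and double}\label{sec:review}

Collect the numbers of Definition~\ref{def:H} in the series
\[
F=\sum_{m\geq0}\sum_{n\geq1}\frac{u^m}{n!}\sum_{\mu_1,\ldots,\mu_n\geq1}\HH_m(\mmu)\,p_{\mu_1}\cdots p_{\mu_n}\qquad\text{and}\qquad\tau=\exp F.
\]
We regard symmetric functions as polynomials in the power sums, so that the Schur functions $s_\lambda(p)$, $s_\lambda(q)$ and the complete symmetric functions $h_i(q)$ make sense. The box in row $i$ and column $j$ of a Young diagram has content $\ct(\square)=j-i$. Standard facts about symmetric functions may be found in~\cite{Mac}. The next lemma is well known~\cite{GGN14,ALS,DK}.

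\begin{lemma}\label{lem:schur}
We have
\begin{equation}\label{eq:schur}
\tau=\sum_\lambda s_\lambda(p)\,s_\lambda(q)\prod_{\square\in\lambda}\frac1{1-u\ct(\square)}.
\end{equation}
Moreover, the number of transitive tuples $(\sigma_0,\ldots,\sigma_m)$ with $\sigma_1,\ldots,\sigma_m$ monotone, with given $\sigma_0$ and given product $\sigma$, is unchanged when $\sigma_0$ and $\sigma$ are conjugated simultaneously.
\end{lemma}

\begin{proof}
The sum of the products of all monotone sequences of length $m$ is the complete symmetric polynomial of degree $m$ in the Jucys--Murphy elements. This element is central. It acts on the irreducible representation $\lambda$ as the same polynomial in the contents of $\lambda$~\cite{Jucys}. By the Frobenius formula, the right side of equation~\eqref{eq:schur} therefore enumerates the tuples of Definition~\ref{def:H} without the transitivity condition.

Such a tuple splits into transitive monotone tuples on its orbits. It can be reassembled from them in exactly one way, because transpositions in different orbits have different larger entries. The exponential formula now gives equation~\eqref{eq:schur}. The second assertion holds without transitivity by centrality, and the same decomposition gives the transitive case by induction on the degree.
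\end{proof}

\subsection*{Cut-and-join recursion}

Take the $a$-orbifold specialisation, multiply permutations from left to right, and fix
\[
\sigma_0=(1~\cdots~a)(a+1~\cdots~2a)\cdots(d-a+1~\cdots~d).
\]
If $m\geq1$, transitivity forces $s_m=d-a+\ell$ for some $1\leq\ell\leq a$. We call $\ell$ the \emph{counter}, and set $\ell=1$ when $m=0$. The entries $d-a+\ell,\ldots,d$ then lie in one cycle of the product.

Consider the tuples counted by $\HH_m(k,\mmu)$ that have this $\sigma_0$, have counter $\ell$, and have $d$ in the first cycle of the product. Let $\HH^\ell_m(k\vbar\mmu)$ be their number divided by $a^{d/a}(d/a)!$. It vanishes for $k\leq a-\ell$. At $m=0$, the only non-zero value is $\HH^1_0(a\vbar\varnothing)=\frac1a$.

\begin{theorem}[Cut-and-join recursion with a counter~\cite{DK}]\label{thm:DK}
For $m\geq1$ and $d=k+|\mmu|$, we have
\begin{align*}
\HH^\ell_m(k\vbar\mmu)=\sum_{p=1}^\ell\bigg[&\mathbf 1_{k>a-\ell}\sum_{i\in S}\HH^p_{m-1}(k+\mu_i\vbar\mmu_{S\setminus\{i\}})+\sum_{\alpha+\beta=k}\beta\,\HH^p_{m-1}(\alpha\vbar\mmu,\beta)\\
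&+\sum_{\alpha+\beta=k}\ \sum_{\substack{m_1+m_2=m-1\\I\sqcup J=S}}\frac{\alpha+|\mmu_J|}{d}\,\beta\,\HH_{m_1}(\beta,\mmu_I)\,\HH^p_{m_2}(\alpha\vbar\mmu_J)\bigg].
\end{align*}
\end{theorem}

Hahn~\cite{Hahn} extended the underlying analysis to arbitrary cycle types of $\sigma_0$. Fesler, Hahn, Karev and Markwig~\cite{FHKM} carried it over to a two-parameter deformation.

\subsection*{Closed equations}

Dunin-Barkowski, Kramer, Popolitov and Shadrin~\cite{DKPS} found a closed equation that holds for all $q$. It cuts and joins arbitrarily many cycles at once, so its degree in the connected numbers is unbounded.

Linear differential constraints of finite order for partition functions of this kind go back to Mironov, Morozov and Semenoff~\cite{MMS}; see also~\cite{ALS,CDO}. In the $a$-orbifold case, constraints of this type give a recursion of degree $a+1$, which we write down in Proposition~\ref{prop:upper}.

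The two conjectures of~\cite{DK}, on quasi-polynomiality and on topological recursion, were proved in~\cite{KLS} and~\cite{KPS} respectively. The latter result was extended to a large class of weights in~\cite{BDKS}. Topological recursion is quadratic, but it acts on differentials rather than on the numbers, by taking residues on a spectral curve that depends on $a$.

\subsection*{Recursions from integrability}

The series $\tau$ is a hypergeometric tau function of the Toda hierarchy~\cite{OS}. Integrable hierarchies have been used to obtain quadratic recursions in~\cite{Oko,GJ08,CC,Louf}. In particular, Louf~\cite{Louf} obtained one for monotone Hurwitz numbers in which both cycle types are trivial.

We borrow from that work the idea of shifting the contents and taking a logarithmic derivative of a bilinear identity. The identity that we need combines an equation of the modified KP hierarchy with the translation invariance of the HCIZ integral. We prove it directly.

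\section{The quadratic recursion}\label{sec:quadratic}

Let $\tau^+=\exp F^+$ be the series obtained from equation~\eqref{eq:schur} by adding one to every content. Since
\[
\frac1{1-u(\ct(\square)+1)}=\frac1{1-u}\cdot\frac1{1-\frac{u}{1-u}\ct(\square)},
\]
the series $F^+$ is obtained from $F$ by replacing $u^m$ with $u^m(1-u)^{-m-d}$ in each term of degree $d$. For a series $f$ in $p_1,p_2,\ldots$, put $f[x]=f(p_1+x,p_2+x^2,\ldots)$. We also use the operator
\[
L=\sum_{j\geq1}(j+1)\,p_j\frac{\partial}{\partial p_{j+1}}.
\]

\begin{proposition}\label{prop:bilinear}
With $E=F[x]-F^+[x]-F+F^+$, we have
\begin{equation}\label{eq:bilinear}
\exp E=1-ux\Big(L+\frac{\partial}{\partial x}\Big)\big(F^+[x]-F\big).
\end{equation}
\end{proposition}

\begin{proof}
The coefficient of each monomial in $x$, $p$ and $q$ on either side is a rational function of $u$. So we may assume that $u=-1/N$ with $N\in\mathbb C\setminus\mathbb Z$. Introduce the formal series
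\[
\varphi(x)=\sum_{i\geq0}h_i(q)\,N^i\frac{x^{N+i}}{\Gamma(N+i+1)}.
\]
For $X=(x_1,\ldots,x_M)$, define the $M\times M$ determinants
\[
W^+(X)=\det\big(\varphi^{(j-1)}(x_i)\big)\qquad\text{and}\qquad W(X)=\det\big(\varphi^{(j)}(x_i)\big).
\]

We first evaluate them. For $r=0,1$, we have
\[
\varphi^{(r+j-1)}(x)=\sum_{l\geq -j}h_{l+j}(q)\,N^{l+j}\frac{x^{N+1-r+l}}{\Gamma(N+2-r+l)}.
\]
Expand each determinant by the Cauchy--Binet formula, indexing the terms by $l_i=\lambda_i-i$. The Jacobi--Trudi formula produces $N^{|\lambda|}s_\lambda(q)$, and the powers of the $x_i$ produce $s_\lambda(X)$ times the Vandermonde product $\Delta(X)$. Moreover, $\Gamma(N+2-r+\lambda_i-i)$ equals $\Gamma(N+2-r-i)$ times the product of $N+1-r+\ct(\square)$ over row $i$ of $\lambda$. Hence
\begin{equation}\label{eq:dets}
W^+(X)=\Delta(X)\prod_{i=1}^M\frac{x_i^{N+1-M}}{\Gamma(N+2-i)}\cdot\tau^+\qquad\text{and}\qquad W(X)=\Delta(X)\prod_{i=1}^M\frac{x_i^{N-M}}{\Gamma(N+1-i)}\cdot\tau,
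\end{equation}
where $\tau$ and $\tau^+$ are evaluated at $p_j=x_1^j+\cdots+x_M^j$.

Next, let $\mathcal D=\frac{\partial}{\partial x}+\sum_i\frac{\partial}{\partial x_i}$. Applying $\mathcal D$ to one of our determinants differentiates its last column, since all other terms have two equal columns. We claim that
\begin{equation}\label{eq:plucker}
W(X,x)\,W^+(X)=W(X)\,\mathcal DW^+(X,x)-W^+(X,x)\,\mathcal DW(X).
\end{equation}
All six factors are minors of the matrix with rows $(\varphi,\varphi',\ldots,\varphi^{(M+1)})$ evaluated at $x_1,\ldots,x_M,x$. Both sides are linear in the last row, so we may replace that row by an arbitrary vector.
\begin{itemize}
\item If the vector is one of the first $M$ rows, then both sides vanish.
\item If it is $(0,\ldots,0,0,1)$, then both sides equal $W(X)\,W^+(X)$.
\item If it is $(0,\ldots,0,1,0)$, then both sides equal $-W^+(X)\,\mathcal DW(X)$.
\end{itemize}
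These $M+2$ vectors form a basis because $W^+(X)\neq0$, and the claim follows.

Divide equation~\eqref{eq:plucker} by $W^+(X,x)\,W(X)$ and substitute equation~\eqref{eq:dets}. Since $\mathcal D$ annihilates the Vandermonde products, we obtain
\[
\frac{N-M}{x}\exp E=\frac{N-M}{x}+\mathcal D\big(F^+[x]-F\big).
\]
On a function of $x$ and the power sums of $X$, the operator $\mathcal D$ acts as $L+\frac\partial{\partial x}+M\frac\partial{\partial p_1}$. Therefore
\[
(N-M)(\exp E-1)=x\Big(L+\frac\partial{\partial x}+M\frac\partial{\partial p_1}\Big)\big(F^+[x]-F\big)
\]
when the $p_j$ are the power sums of $M$ variables.

Give $x$ degree one and $p_j$ degree $j$, and take the part of degree $d$. For $M\geq d$, the power sums $p_1,\ldots,p_d$ are algebraically independent, so this part holds as a polynomial identity in $x,p_1,\ldots,p_d$. It is affine in $M$ and holds for all $M\geq d$, so it also holds for $M=0$. Dividing by $N=-1/u$ gives equation~\eqref{eq:bilinear}.
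\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
For a series $f$, write $f_m(k\vbar\mmu)$ for the coefficient of $u^mx^k$ in $\partial^nf/\partial p_{\mu_1}\cdots\partial p_{\mu_n}$ at $p=0$. Taylor's theorem shows that $F[x]$ has coefficients $A_m(k\vbar\mmu)$. The coefficient of $u^{m+1}$ in $u^{m-i}(1-u)^{-(m-i)-d}$ is $\binom{m+d}{i+1}$, so $F^+[x]$ has coefficients $(A_m+B_{m-1})(k\vbar\mmu)$.

It follows that $E=-u\mathcal B$, where $\mathcal B$ has coefficients $B_m(k\vbar\mmu)$ for $k\geq1$ and has no terms with $k=0$. We also have
\[
(Lf)_m(k\vbar\mmu)=\sum_{i\in S}(\mu_i+1)\,f_m(k\vbar\mmu+\ee_i).
\]
Hence the series $\mathcal C=x(L+\frac\partial{\partial x})(F^+[x]-F)$ has coefficients $C_m(k\vbar\mmu)$.

Proposition~\ref{prop:bilinear} now reads $\exp(-u\mathcal B)=1-u\mathcal C$. Its logarithmic derivative is
\[
x\frac{\partial\mathcal B}{\partial x}=x\frac{\partial\mathcal C}{\partial x}+u\,\mathcal C\cdot x\frac{\partial\mathcal B}{\partial x}.
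\]
Extracting coefficients and dividing by $k$ gives equation~\eqref{eq:quadratic}.

It remains to show that the recursion terminates. The number $\HH_m(k,\mmu)$ is the $r=1$ term of $A_m(k\vbar\mmu)$, which occurs with coefficient $m+d$ in $B_m(k\vbar\mmu)$ and with coefficient $k$ in $C_m(k\vbar\mmu)$. Thus equation~\eqref{eq:quadratic} expresses $(m+|\mmu|)\,\HH_m(k,\mmu)$ in terms of numbers that have
\begin{itemize}
\item smaller degree; or
\item the same degree and fewer transpositions; or
\item the same degree and number of transpositions, and more arguments; or
\item the same degree, number of transpositions and number of arguments, and first argument $k-1\geq1$.
\end{itemize}
The number of arguments is at most the degree, so this order is well-founded. The factor $m+|\mmu|$ vanishes only when $m=0$ and $\mmu$ is empty, which is the base case.
\end{proof}

For example, when $a=2$ the recursion gives
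\[
\HH_1(1,1)=1,\quad\HH_2(2)=\tfrac12,\quad\HH_1(4)=\tfrac12,\quad\HH_2(1,3)=2,\quad\HH_2(2,2)=\tfrac32,\quad\HH_3(1,1,2)=9.
\]
For $k=4$ and $\mmu$ empty, we then have $A_1=\frac12$, $A_2=\frac{11}4$ and $A_3=\HH_3(4)+\frac92$. At $m=3$, equation~\eqref{eq:quadratic} becomes
\[
7A_3+21A_2+35A_1=4\,(A_3+6A_2+15A_1)+\tfrac{23}2.
\]
So $\HH^{[2]}_{1,1}(4)=\HH_3(4)=\frac{25}4$, in agreement with equation~\eqref{eq:schur}.

In genus zero, the recursion becomes subtraction-free. Abbreviate $\HH^{[a]}_{0,\#\nnu}(\nnu)$ to $\HH(\nnu)$, and put $\omega(\nnu)=\#\nnu-2+|\nnu|+\frac{|\nnu|}a$. We adopt the convention $\HH(0,\nnu)=\omega(\nnu)\,\HH(\nnu)$.

\begin{proposition}\label{prop:genus0}
For $k\geq1$, we have
\begin{align*}
\big(\omega(k,\mmu)-k\big)\,\HH(k,\mmu)={}&\sum_{i\in S}(\mu_i+1)\,\HH(k-1,\mmu+\ee_i)\\
&+\sum_{\substack{\alpha+\beta=k,\ \alpha,\beta\geq1\\I\sqcup J=S}}\frac\beta k\,\omega(\beta,\mmu_J)\,\HH(\beta,\mmu_J)\Big[\alpha\,\HH(\alpha,\mmu_I)+\sum_{i\in I}(\mu_i+1)\,\HH(\alpha-1,\mmu_I+\ee_i)\Big].
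\end{align*}
\end{proposition}

\begin{proof}
By the Riemann--Hurwitz formula, $\HH_m(\nnu)$ vanishes for $m<\#\nnu-2+|\nnu|/a$. Take $m=n-1+d/a$ in equation~\eqref{eq:quadratic}. Then $A_m(k\vbar\mmu)=\HH(k,\mmu)$ and $B_m(k\vbar\mmu)=\omega(k,\mmu)\,\HH(k,\mmu)$. The terms $B_{m-1}$ in $C_m$ vanish, apart from $B_{m-1}(0\vbar\mmu+\ee_i)=\HH(0,\mmu+\ee_i)$. The same holds for both factors of the quadratic term, since their genus zero values of $m_1$ and $m_2$ already sum to $m-1$.
\end{proof}

\begin{remark}
Set $p=0$ in equation~\eqref{eq:bilinear}, and let $z_d(u)$ be the coefficient of $x^d$ in $\tau[x]$. We obtain
\[
z_d(u)=(1-du)(1-u)^{-d}\,z_d\Big(\frac u{1-u}\Big),
\]
whose power series solutions are $z_d(u)=z_d(0)\prod_{j=1}^{d-1}(1-ju)^{-1}$. With $u=\hbar$ and $q_j=\delta_{j,a}/\hbar$, this is the formula of~\cite{DK} for the wave function.
\end{remark}

\section{The depth of a cut-and-join recursion}\label{sec:depth}

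In this section we take the $a$-orbifold specialisation and write $t=\min(a,k)$.

We begin by eliminating the counter from Theorem~\ref{thm:DK}. For $1\leq\ell\leq a$, let $\Lambda_\ell$ act on families of numbers $f_m(k\vbar\mmu)$ by
\begin{align*}
(\Lambda_\ell f)_m(k\vbar\mmu)={}&\mathbf 1_{k>a-\ell}\sum_{i\in S}f_{m-1}(k+\mu_i\vbar\mmu_{S\setminus\{i\}})+\sum_{\alpha+\beta=k}\beta\,f_{m-1}(\alpha\vbar\mmu,\beta)\\
&+\sum_{\alpha+\beta=k}\ \sum_{\substack{m_1+m_2=m-1\\I\sqcup J=S}}\beta\,\HH_{m_1}(\beta,\mmu_I)\,f_{m_2}(\alpha\vbar\mmu_J),
\end{align*}
where $f_{-1}=0$. Let $U$ be the family $U_m(k\vbar\mmu)=k\,\HH_m(k,\mmu)$.

\begin{proposition}\label{prop:upper}
For all $m\geq1$, we have
\[
\big[(1-\Lambda_{a-t+1})\cdots(1-\Lambda_{a-1})(1-\Lambda_a)\,U\big]_m(k\vbar\mmu)=0.
\]
This is a closed cut-and-join recursion of depth $t$ at length $k$.
\end{proposition}

\begin{proof}
For $1\leq\ell\leq a$, put $U^\ell_m(k\vbar\mmu)=d\sum_{p\leq\ell}\HH^p_m(k\vbar\mmu)$. Let $U^0$ be the family whose only non-zero value is $U^0_0(a\vbar\varnothing)=1$. Multiplying Theorem~\ref{thm:DK} by $d$ gives
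\[
U^{\ell-1}=(1-\Lambda_\ell)\,U^\ell\qquad\text{for }1\leq\ell\leq a.
\]

The centraliser of $\sigma_0$ acts transitively on $\{1,\ldots,d\}$. By Lemma~\ref{lem:schur}, the entry $d$ therefore lies in the first cycle for a proportion $k/d$ of the tuples with this $\sigma_0$. Hence $U^a=U$, and the expression in the statement is $U^{a-t}_m(k\vbar\mmu)$. If $t=a$, this vanishes because $m\geq1$. If $t=k<a$, it vanishes because $\HH^p_m(k\vbar\mmu)=0$ for $p\leq a-k$.

Now expand the product and consider a term with $j$ operators. If it uses only the first two sums in each operator, then it is a multiple of a single number $\HH_{m-j}$, whose arguments arise from $j$ cuts and joins. Its coefficient depends only on the cycles that take part. Every other term is a product of at most $j+1$ numbers of degree less than $d$. So the identity has the form of equation~\eqref{eq:shape} after division by $k$.
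\end{proof}

For the lower bound, we fix the cycle lengths and let the genus grow. Such asymptotics are studied in~\cite{DHR,ALR}. We require the first $a$ exponentials, together with their exact dependence on the cycle lengths.

\begin{lemma}\label{lem:asymptotics}
Let $d\geq2a$ be a multiple of $a$. There are non-zero constants $\kappa_{d,0},\ldots,\kappa_{d,a-1}$ with the following property. If $|\nnu|=d$ and $m\to\infty$ with $m\equiv\#\nnu+\frac da\pmod2$, then
\[
\Big(\prod_i\nu_i\Big)\HH_m(\nnu)=\sum_{e=0}^{a-1}\kappa_{d,e}\,P_e(\nnu)\,(d-1-e)^m+o\big((d-a)^m\big),
\]
where $P_e(\nnu)$ is the coefficient of $w^e$ in $(1+w)^{d-2}\prod_i\big(1-(-w)^{\nu_i}\big)$.
\end{lemma}

\begin{proof}
Let $G(u)=(\prod_i\nu_i)\sum_m\HH_m(\nnu)\,u^m$, and let $\chi^\lambda$ denote the irreducible characters of $S_d$. By Lemma~\ref{lem:schur}, $G$ differs from
\begin{equation}\label{eq:disconnected}
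\sum_{|\lambda|=d}\chi^\lambda(\nnu)\,s_\lambda(q)\prod_{\square\in\lambda}\frac1{1-u\ct(\square)}
\end{equation}
by a polynomial in the analogous sums of smaller degree. These sums vanish unless their degree is a multiple of $a$, so their poles lie at $u=1/z$ for integers $z$ with $|z|\leq d-a-1$. Poles in this range contribute $o((d-a)^m)$ to the coefficient of $u^m$ in $G$.

Comparing signs of permutations shows that $G$ is an even or odd function. So the poles at $1/z$ and $-1/z$ contribute equally when $m$ has the stated parity. It remains to find the polar part of the sum~\eqref{eq:disconnected} at $u=1/z$, for $z=d-1-e$ and $0\leq e<a$.

A partition of $d$ with a box of content $z$ has the form $\lambda=(\lambda_1,\eta)$ with $|\eta|\leq e$. Expanding the Jacobi--Trudi determinant along its first row gives
\[
s_\lambda=\sum_{j\geq0}(-1)^j\,h_{\lambda_1+j}\,s_{\eta/(1^j)}.
\]
A homogeneous symmetric function of degree strictly between $0$ and $a$ vanishes at $q$. Hence $s_\lambda(q)=0$ unless $\lambda$ is a hook $(d-j,1^j)$, in which case $s_\lambda(q)=(-1)^jh_d(q)$. Note that $h_d(q)=1/\big(a^{d/a}(d/a)!\big)$ is non-zero.

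The contents of this hook are $-j,\ldots,d-1-j$, each occurring once. So the pole is simple, and for $0\leq j\leq e$ we have
\[
\lim_{u\to1/z}(1-zu)\prod_{c=-j}^{d-1-j}\frac1{1-cu}=\frac{(-1)^{e-j}z^{d-1}}{(z+j)!\,(e-j)!}=\frac{(-1)^{e-j}z^{d-1}}{(d-1)!}\binom{d-1}{e-j}.
\]
The hook characters satisfy $(1+w)\sum_j\chi^{(d-j,1^j)}(\nnu)\,w^j=\prod_i(1-(-w)^{\nu_i})$. It follows that
\[
\sum_{j=0}^e\binom{d-1}{e-j}\chi^{(d-j,1^j)}(\nnu)=P_e(\nnu).
\]
This proves the lemma, with $\kappa_{d,e}=2(-1)^e\,h_d(q)\,(d-1-e)^{d-1}/(d-1)!$.
\end{proof}

We can now constrain the coefficients of the terms that only join cycles. Write $b^j$ for the tuple with $j$ entries equal to $b$ when it appears as an argument.

\begin{proposition}\label{prop:lower}
Consider a closed cut-and-join recursion of depth $\rho$ at length $k$. Let $b>a$ be coprime to $a$, and put
\[
\gamma_j=\frac{k}{j!\,(k+bj)}\,c_j(b^j;k+bj).
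\]
Then the polynomial $\pi(\theta)=1-\sum_{j=1}^\rho\gamma_j\theta^j$ is divisible by $(1-\theta)^t$.
\end{proposition}

\begin{proof}
A term of equation~\eqref{eq:shape} vanishes for reasons of parity unless $j\equiv|I|+\#\bbeta-1\pmod2$. We discard all such vanishing terms, which does not affect the $\gamma_j$. Take $\mmu$ to consist of $n$ copies of $b$, where $n$ is large and $d=k+bn$ is a multiple of $a$. There are infinitely many such $n$, since $b$ is coprime to $a$.

The number of monotone sequences of length $m'$ in $S_{d'}$ is $O((d'-1)^{m'})$. Every non-zero factor in the remainder has degree $d'\leq d-a$, and the number of terms grows polynomially in $m$. Hence $R_m(\mmu)=o((d-a)^m)$.

Substitute Lemma~\ref{lem:asymptotics} into equation~\eqref{eq:shape} and compare the coefficients of $(d-1-e)^m$, for $0\leq e<t$. Parts of size at least $t$ do not affect $P_e$, so $P_e(k,\mmu)=\binom{d-2}e$. Define
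\[
\prod_s\big(1-(-w)^{\beta_s}\big)=\sum_l\varepsilon_l(\bbeta)\,w^l\qquad\text{and}\qquad\widetilde c_{j,i}(\bbeta)=\frac{k\cdot b^i}{\prod_s\beta_s}\,c_j(b^i;\bbeta).
\]
With $z=d-1-e$, we have
\[
\binom{d-2}{e-l}\Big/\binom{d-2}{e}=\frac{e(e-1)\cdots(e-l+1)}{z(z+1)\cdots(z+l-1)}.
\]
The comparison therefore gives, for $e=0,1,\ldots,t-1$,
\begin{equation}\label{eq:compare}
1=\sum_{j,i,\bbeta}\binom ni\,\widetilde c_{j,i}(\bbeta)\sum_{l=0}^{t-1}\varepsilon_l(\bbeta)\,e(e-1)\cdots(e-l+1)\,g_{j,l}(e),
\qquad g_{j,l}(e)=\frac1{z^j\cdot z(z+1)\cdots(z+l-1)}.
\end{equation}
The outer sum is over a finite set that does not depend on $n$, and $i+\#\bbeta-1\leq j$ in every term.

Fix $0\leq r<t$. Apply the $r$th forward difference $\nabla^r$ in the variable $e$ to equation~\eqref{eq:compare}, and evaluate at $e=0$. By the discrete Leibniz rule,
\[
\nabla^r\big[e(e-1)\cdots(e-l+1)\,g_{j,l}(e)\big]_{e=0}=\binom rl\,l!\,\big(\nabla^{r-l}g_{j,l}\big)(l),
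\]
which is zero for $l>r$. The function $g_{j,l}$ is a rational function of $z$ of degree $-j-l$, and each difference lowers the degree by one. So this expression is $O(d^{-j-r})$. For $l=0$, it is asymptotic to $j(j+1)\cdots(j+r-1)\,d^{-j-r}$.

Now multiply by $d^r$ and let $n\to\infty$. Since $\binom ni\sim(d/b)^i/i!$, only the terms with $i=j$ survive. In these terms $\bbeta$ has the single part $k+bj$, so $\varepsilon_0(\bbeta)=1$ and $\varepsilon_l(\bbeta)=0$ for $0<l<t$. We obtain
\[
\sum_{j=1}^\rho\gamma_j\,j(j+1)\cdots(j+r-1)=\delta_{r,0}\qquad\text{for }0\leq r<t.
\]
By linearity, $\sum_j\gamma_jQ(j)=Q(0)$ for every polynomial $Q$ of degree less than $t$. Taking $Q(j)=j(j-1)\cdots(j-r+1)$ shows that $\pi^{(r)}(1)=0$ for $0\leq r<t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Proposition~\ref{prop:upper} provides a recursion of depth $t$. Conversely, the polynomial $\pi$ of Proposition~\ref{prop:lower} is non-zero, has degree at most $\rho$, and is divisible by $(1-\theta)^t$. Hence $\rho\geq t$. If $t\geq2$, then $\pi(1)=\pi'(1)=0$, so $\sum_j\gamma_j=1$ and $\sum_jj\gamma_j=0$. The $\gamma_j$ therefore cannot all be non-negative, and each is a positive multiple of one of the coefficients $c_j$.
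\end{proof}

\begin{remark}
At the least depth $\rho=t$, the proof forces $\gamma_j=(-1)^{j-1}\binom tj$. Taking $a\geq k$ also shows that a recursion of the form~\eqref{eq:shape} that is valid for every $a$ has depth at least $k$. So no bound on the depth can serve for all double monotone Hurwitz numbers.
\end{remark}

\section{A question on quadratic recursions of bounded depth}\label{sec:question}

For $a\geq2$, we now have three recursions for monotone orbifold Hurwitz numbers.
\begin{itemize}
\item Theorem~\ref{thm:DK} is quadratic and deletes one transposition at a time, but is not closed.
\item Proposition~\ref{prop:upper} is closed and has the optimal depth $a$, but has degree $a+1$.
\item Theorem~\ref{thm:quadratic} is closed and quadratic, but has unbounded depth and coefficients that depend on $m$ and $d$.
\end{itemize}
Theorem~\ref{thm:depth} shows that the counter cannot be removed while keeping the classical form of the recursion. It leaves the following possibility open.

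\begin{question}
Let $a\geq2$. Is there a closed recursion for the monotone $a$-orbifold Hurwitz numbers that is quadratic and whose depth is bounded in terms of $a$ alone?
\end{question}

We have not settled this question. Proposition~\ref{prop:lower} restricts the linear terms of any such recursion of the form~\eqref{eq:shape}. However, the first $a$ exponentials in the large genus expansion are insensitive to the non-linear terms, so they give no bound on the degree of the recursion. Our proof also does not apply if the coefficients of the linear terms are allowed to depend on $d$.

\end{document}
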